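# The Exact Onset of Oscillations in Heterogeneous Excitable Media: Checkerboards and Rare Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two kinds of quiescent van der Pol–FitzHugh–Nagumo cell can oscillate when coupled. I determine exactly the least coupling that destabilizes their rest state, over all networks and all arrangements of the cells. For strongly quiescent cells I prove that every solution returns to rest below this coupling. Large random lattices attain the same threshold, whatever the proportions of the two kinds, with a finite-size correction whose exponent and constant I obtain. For the standard cubic medium the limiting threshold is 0.0278, whereas the effective-parameter estimate gives 0.068.

## I. Diversity in Excitable Media

A tissue may have a rhythm that none of its cells possesses. Gap junctions draw each cell toward the potential of its neighbors, so unlike cells come to rest at potentials that none would adopt alone, and this compromise can be unstable. Heterogeneity has been invoked in this way for the β cells of the pancreas [1] and for neurons of the inferior olive [2].

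Cartwright [3] reduced the idea to a cubic lattice containing a random mixture of two kinds of excitable cell, one on each side of the oscillatory range. He found oscillations above a critical coupling. He estimated that coupling by giving each cell the average number of unlike neighbors and absorbing their current into an effective parameter.

Simulations and similar estimates have since treated dilute impurities [4] and other topologies [5]. Mean-field theory and simulations describe the resonance produced by diversity [6,7], and Scialla *et al.* [8] have proposed measures of the symmetry of the parameter distribution as predictors of oscillation. Rigorous theories of heterogeneous networks reduce the dynamics to that of an averaged cell [9,10]. They require strong coupling, which on a lattice must grow with the number of cells. To my knowledge, the onset itself has not been found exactly, either for general networks or for large random lattices.

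Here I find it. I show that no arrangement on any network loses stability before a checkerboard does (Theorem 1). For strongly quiescent cells, no disturbance of any size can sustain oscillations below the checkerboard threshold (Theorem 2). Finally, I obtain the sharp law by which the threshold of a random lattice approaches the checkerboard value (Theorem 3).

## II. The Model and Its Rest State

I place the equations of Ref. [3] on a finite connected graph with conductances $\kappa_{ij}=\kappa_{ji}\ge0$:

$$
\dot\psi_i=\gamma\left[\eta_i-\psi_i^3/3+\psi_i-(L\psi)_i\right],\qquad
\dot\eta_i=-\gamma^{-1}(\psi_i+\nu_i+\beta\eta_i). \tag{1}
$$

Here $(L\psi)_i=\sum_j\kappa_{ij}(\psi_i-\psi_j)$, $0<\beta<1$ and $\gamma>\sqrt\beta$. The *total conductance* of cell $i$ is $\sum_{j\ne i}\kappa_{ij}$. Write

$$
a=\frac1\beta-1,\qquad \theta=1-\frac{\beta}{\gamma^2},\qquad g(u)=\frac{u^3}{3}+au,\qquad \Xi=\beta g(\sqrt\theta).
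$$

The number $\Xi$ is the single-cell threshold of Ref. [3]. The two kinds of cell have $\nu_i=-\sigma_i\nu$, with $\sigma_i=\pm1$ and $\nu>\Xi$, so each has a stable rest state in isolation. Put $h=\nu/\beta$ and define $w$ by $g(w)=h$.

At equilibrium,

$$
g(\psi_i^*)+(L\psi^*)_i=\sigma_ih. \tag{2}
$$

This is the critical-point equation of a strictly convex coercive function, so it has exactly one solution. Evaluating it at the maximum and minimum of $\psi^*$ gives $|\psi_i^*|\le w$.

The linearization of Eq. (1) separates into the modes of the symmetric nonnegative matrix

$$
H=L+\operatorname{diag}(\psi_i^{*2}).
$$

An eigenvalue $\lambda$ of $H$ gives a $2\times2$ block with trace $\gamma(\theta-\lambda)$ and determinant $1-\beta+\beta\lambda>0$. Let $\mu$ be the lowest eigenvalue. Then

$$
\text{rest is stable if }\mu>\theta\text{ and unstable if }\mu<\theta. \tag{3}
$$

Instability implies persistent oscillation. Solutions are bounded, because $\sum_i(\psi_i^2/\gamma+\gamma\eta_i^2)$ decreases outside a bounded set. If all the $\psi_i(t)$ converge, so do the $\eta_i(t)$, and the limit is the rest state. When $\mu<\theta$, such solutions lie in countably many backward images of a local center-stable manifold of positive codimension. For almost every initial condition, therefore, some cell has $\liminf\psi_i(t)<\limsup\psi_i(t)$.

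When every edge has conductance $\kappa$, I define the onset by

$$
\kappa_c=\inf\{\kappa:\mu(\kappa)<\theta\}.
$$

By the Perron–Frobenius theorem, $\mu$ is simple and has a positive eigenvector $\phi$. It is thus analytic in $\kappa>0$, and $\mu-\theta$ changes sign at a finite $\kappa_c$. There a single pair of eigenvalues crosses $\pm i\omega$, with $\omega^2=1-\beta^2/\gamma^2$. The intermediate value theorem, applied in $\kappa$ to the return map on the two-dimensional center manifold, gives periodic solutions $\psi_i=\psi_i^*+r\phi_i\cos\omega_rt+o(r)$ for all small $r$. Their couplings tend to $\kappa_c$ and $\omega_r\to\omega$ as $r\to0$. Every cell takes part, in phase to leading order.

## III. The Least Stable Arrangement

Call a network a *checkerboard of conductance $K$* if every cell has total conductance $K$ and every edge joins unlike cells. Its rest state is $\psi_i^*=\sigma_iz$, where $z=z(K)>0$ solves

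$$
g(z)+2Kz=h. \tag{4}
$$

Hence $H=L+z^2$ and $\mu=z^2$. Since $z$ decreases with $K$, the checkerboard loses stability at

$$
K_*=\frac{\nu-\Xi}{2\beta\sqrt\theta}. \tag{5}
$$

**Theorem 1.** *In any network with total conductances at most $K$, and for any arrangement of the cells, $\mu\ge z(K)^2$. Equality holds only for a checkerboard of conductance $K$. In particular, every arrangement is stable when $K<K_*$, and $K_*$ is the largest number with this property.*

A comparison cell by cell will not prove this. A lone cell in a sea of the other kind can be pulled to $|\psi_i^*|<z$. We must show that its neighbors always stabilize it enough to compensate. I do so by moving weight along edges, in the manner of Barta's eigenvalue bound [11].

From now on I drop the star on rest values. For the proof, divide $\psi$ and $w$ by $z$, divide $a$, $K$ and $\kappa_{ij}$ by $z^2$, and divide $h$ by $z^3$, keeping the same letters. Then

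$$
z=1,\qquad h=g(w)=g(1)+2K,\qquad 1<w^3\le1+6K. \tag{6}
$$

Add loops $\kappa_{ii}\ge0$ so that $\sum_j\kappa_{ij}=K$ for every $i$; they do not change $L$. Define

$$
A=a+K,\qquad C=\min\left\{\frac{1+A}{2},\frac{1+2A}{3}\right\},
$$

$$
q(u)=\frac{1+u+u^2}{3}+A,\qquad S(u)=g(w)-g(u)+K(w-u).
$$

The first entry in the minimum applies when $A\ge1$.

**Lemma.**

1. $C>w-1$.
2. $q(u)\ge C(1+u)$ *for* $0\le u\le1$.
3. $(1+u)(C+1-u)>\min\{K,S(u)/w\}$ *for* $1\le u\le w$.

*Proof.* Put $D=C+1-w$ and $y=w-2>-1$. Since $A\ge(w^3-1)/6$,

$$
\frac{1+A}{2}+1-w\ge\frac{1+6y^2+y^3}{12}>0,\qquad
\frac{1+2A}{3}+1-w\ge\frac{w^3-9w+11}{9}>0.
$$

The last numerator has minimum $11-6\sqrt3$. This proves part 1. Since $1+6y^2\ge4y$, it also shows that $D\ge y/3$ when $A\ge1$ and $y\ge0$.

For part 2, the difference $q(u)-C(1+u)$ equals $[(1-A)u^2+A(1-u)^2]/3$ if $A\le1$. It equals $(1-u)^2/3+(A-1)(1-u)/2$ if $A\ge1$.

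For part 3 put $x=w-u$, so that $S=x(uw+x^2/3+A)$ and

$$
P:=w(1+u)(C+1-u)-S=w(1+u)D+x(w-A-x^2/3).
$$

If $A\le1$, then $x\le w-1<1$, and $P>0$. If $A>1$, then $A=2D+2w-3$, whence

$$
P=D[w(1+u)-2x]+x(3-w-x^2/3).
$$

The first term is positive. Three cases remain.

- If $w\le2$, the second term is nonnegative, so $P>0$.
- If $w>2$ and $x\le1$, then $w(1+u)-2x\ge w^2-2>x(2+4y)$. Thus $P>x(2-y+4y^2)/3\ge0$.
- If $x>1$, then $0\le u-1<y$, and

$$
(1+u)(C+1-u)=1+A+(u-1)(D+x-2)\ge1+A-(u-1)(1-y/3)\ge A+\tfrac14>K.
$$

The last line uses $y(1-y/3)\le3/4$. ∎

*Proof of Theorem 1.* By the Lemma we can choose $C'\in(w-1,C)$ and $\epsilon_0>0$ with

$$
(1+u)(C'+1-u)\ge\min\{K,S(u)/w\}+\epsilon_0\qquad(1\le u\le w). \tag{7}
$$

Call a cell *low* if $|\psi_i|<1$ and *high* otherwise. For a low cell put $u_i=\sigma_i\psi_i$ and $r_i=\min\{1,1+u_i\}$. Say that a neighbor $j$ *supports* it if $-\sigma_i\psi_j>1$. With $\delta_j=|\psi_j|-1$, set

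$$
t_{ij}=1-r_i\delta_j/C'>0,\qquad t_{ji}=1/t_{ij}
$$

when $j$ supports $i$, and $t_{ij}=1$ on all other edges. Expanding the squares verifies, for any real $\phi$,

$$
\langle\phi,(H-1)\phi\rangle=\sum_{\text{edges}}\kappa_{ij}\left(\sqrt{t_{ij}}\,\phi_i-\sqrt{t_{ji}}\,\phi_j\right)^2+\sum_iW_i\phi_i^2,
$$

where $W_i=\psi_i^2-1+\sum_j\kappa_{ij}(1-t_{ij})$.

Consider first a low cell. Equations (2) and (6) give

$$
\sum_j\kappa_{ij}(-\sigma_i\psi_j-1)=(1-u_i)q(u_i).
$$

Only supporting neighbors contribute positive terms, so

$$
W_i\ge u_i^2-1+r_i(1-u_i)q(u_i)/C'.
$$

I claim that $r_iq(u_i)\ge C(1+u_i)$. For $u_i\ge0$ this is part 2 of the Lemma. If $u_i<0$, then $0>g(u_i)+Ku_i\ge h-Kw$ forces $w>2$. Hence $A>1$ and $q(u_i)\ge A\ge C$, which gives the claim. Therefore

$$
W_i\ge(C/C'-1)(1-\psi_i^2).
$$

Consider next a high cell $j$, with $u=|\psi_j|$ and $s=\operatorname{sign}\psi_j$. Let $m=\sum\kappa_{ij}r_i$, summed over the cells that it supports. Clearly $m\le K$. Multiplying Eq. (2) by $s$ gives

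$$
\sum_i\kappa_{ij}(w-s\psi_i)\le S(u).
$$

Every term is nonnegative, and a supported cell has $w-s\psi_i=w+u_i\ge wr_i$. Thus $m\le S(u)/w$ as well. Since $t_{ji}-1\le r_i\delta_j/(C'-\delta_j)$, Eq. (7) yields

$$
W_j\ge\delta_j\left(1+u-\frac{m}{C'-\delta_j}\right)\ge\frac{\epsilon_0\delta_j}{C'}.
$$

All the $W_i$ are nonnegative, so $\mu\ge1$.

If $\mu=1$, positivity of the lowest eigenvector forces every $\delta_i$ to vanish. Equation (2) then reads $g(1)+\sum_j\kappa_{ij}(1-\psi_i\psi_j)=\sigma_i\psi_i[g(1)+2K]$. This requires $\psi_i=\sigma_i$, no loops, and opposite signs across every edge. ∎

The proof gives a quantitative statement that we shall need later. In the original units, with $\delta_i=|\psi_i|/z-1$,

$$
E(\phi):=\langle\phi,(H-z^2)\phi\rangle\ge\sum_{\text{edges}}\kappa_{ij}\left(\sqrt{t_{ij}}\,\phi_i-\sqrt{t_{ji}}\,\phi_j\right)^2+c\sum_i|\delta_i|\phi_i^2. \tag{8}
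$$

Each edge can be oriented so that $c\le t_{ij}\le1$ and $1-t_{ij}\le|\delta_j|/c$. The constant $c>0$ does not depend on the network or the arrangement. By continuity it can be chosen uniformly for $K$ in a compact subset of $(0,\infty)$.

## IV. Small and Large Disturbances

Theorem 1 concerns small disturbances. An excitable medium might still be kicked into lasting activity while its rest state is stable. For strongly quiescent cells this cannot happen at or below $K_*$.

**Theorem 2.** *Suppose that*

$$
\nu\ge\nu_0:=\Xi+32\beta\sqrt\theta\,(a+4\theta). \tag{9}
$$

*In any network with total conductances at most $K_*$, and for any arrangement, every solution of Eq. (1) tends to rest.*

Almost every solution on a checkerboard oscillates when $K>K_*$. Under condition (9), then, $K_*$ is the exact threshold for sustained activity of any kind.

*Proof.* I use a Lyapunov function of Lur'e–Popov type [12]. Let $v$ be the deviation of the potentials from their rest values $\psi$, and put $\zeta=\gamma(\eta-\eta^*)+\beta v/\gamma$. Define

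$$
U(v)=\tfrac12\langle v,Lv\rangle+\sum_i\left(\tfrac12\psi_i^2v_i^2+\tfrac13\psi_iv_i^3+\tfrac1{12}v_i^4\right)\ge0,\qquad n=\nabla U.
$$

Equation (1) becomes $\dot v=\zeta-\gamma(n-\theta v)$, $\dot\zeta=-(1-\beta)v-\beta n$. Consequently

$$
\frac{d}{dt}\left[\tfrac12\|\zeta\|^2+\tfrac12(1-\beta)\|v\|^2+\beta U\right]
=-\gamma(1-\beta+\beta\theta)\langle v,n-\theta v\rangle-\gamma\beta\|n-\theta v\|^2.
$$

By LaSalle's invariance principle it suffices to prove

$$
\langle v,n\rangle>\theta\|v\|^2\qquad(v\ne0). \tag{10}
$$

Use the scaling and loops of Sec. III with $K=K_*$ and $z=\sqrt\theta$, dividing $v$ by $z$ too. The right side of Eq. (10) becomes $\|v\|^2$, and condition (9) becomes $K\ge16(a+4)$. From $w^3\le1+6K$ we have $w<7+K/16$. Hence $K>20+12a+4w$, which means

$$
\epsilon:=\tau+\frac{w+2}{6K}<\frac1{24},\qquad\text{where }\tau=\frac{1+a}{2K}. \tag{11}
$$

Label the ends of an edge or loop 1 and 2, with $\psi_1\ge\psi_2$. Put $b=v_1-v_2$ and, summing over $k=1,2$,

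$$
G=Kb^2+\sum_kv_k^2\left(\psi_k^2-1+\psi_kv_k+\frac{v_k^2}{3}\right),
$$

$$
Z=\sum_kv_k^2\left(\frac{g(|\psi_k|)-g(1)}{K}+\psi_1-\psi_2-2\right).
$$

Sums over ordered pairs give

$$
\sum_{i,j}\kappa_{ij}G_{ij}=2K\left(\langle v,n\rangle-\|v\|^2\right),
$$

$$
\sum_{i,j}\kappa_{ij}Z_{ij}=2\sum_iv_i^2\Big[g(|\psi_i|)+\sum_j\kappa_{ij}|\psi_i-\psi_j|-h\Big]\ge0.
$$

The final inequality is the triangle inequality applied to Eq. (2). It is therefore enough to show that $(1+\tau)G-Z>0$ unless $v_1=v_2=0$.

Set $y_1=\psi_1-1+v_1/2$, $y_2=\psi_2+1+v_2/2$, $Y=\sum_ky_k^2v_k^2$ and $Q=\sum_kv_k^4$. Direct expansion gives

$$
\begin{aligned}
T&:=G-(\psi_1-\psi_2-2)(v_1^2+v_2^2)\\
&=(K+2-\psi_1+\psi_2)b^2+Y+2b(y_1v_1+y_2v_2)+Q/12+bv_1v_2.
\end{aligned}
$$

The two cross terms are bounded in modulus by $Y/2+4b^2$ and $Q/24+3b^2$. Hence

$$
T\ge(K-2w-5)b^2+Y/2+Q/24. \tag{12}
$$

For $u\ge0$ we have $g(u)-g(1)\le(1+a)(u^2-1)/2+(u-1)^2(u+2)/3$. It follows that

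$$
(1+\tau)G-Z\ge T+\tau\sum_k\left(\psi_kv_k^3+\frac{v_k^4}{3}\right)-\frac{w+2}{3K}\sum_kv_k^2(|\psi_k|-1)^2.
$$

The first sum equals $v_1^3-v_2^3+\sum_ky_kv_k^3-Q/6$. It is at least $-(4b^2+Y+Q)$, because

$$
|v_1^3-v_2^3|\le3|b|\sqrt{Q/2}\le Q/3+4b^2,\qquad \Big|\sum_ky_kv_k^3\Big|\le(Y+Q)/2.
$$

The second sum is at most $\sum_kv_k^2(y_k-v_k/2)^2\le2Y+Q/2$. Thus

$$
(1+\tau)G-Z\ge T-\epsilon(4b^2+4Y+Q).
$$

By Eqs. (11) and (12), this is positive whenever $Q>0$. ∎

## V. Random Lattices

Return now to the medium of Ref. [3], in any dimension $d$. Take a periodic cubic lattice of $N$ cells with conductance $\kappa$ on each edge, so that $K=2d\kappa$. Let the $\sigma_i$ be independent, each equal to $+1$ with probability $p\in(0,1)$. Put

$$
\kappa_*=\frac{\nu-\Xi}{4d\beta\sqrt\theta},\qquad I=-\tfrac12\ln[p(1-p)],\qquad R=\left(\frac{\ln N}{I}\right)^{1/d}.
$$

Let $\Lambda_d$ be the lowest Dirichlet eigenvalue of $-\nabla^2$ in a ball of unit volume.

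**Theorem 3.** *For every $\nu>\Xi$, as $N\to\infty$,*

$$
R^2\left(\frac{\kappa_c}{\kappa_*}-1\right)\longrightarrow\frac{\theta+a+4d\kappa_*}{8d\theta}\,\Lambda_d\qquad\text{in probability.} \tag{13}
$$

*For each fixed $\kappa>\kappa_*$, rest is unstable with probability tending to one. For each $\xi>0$, the fraction of $\sum_i\phi_i^2$ carried by the $N^\xi$ largest entries of the critical mode tends to one in probability.*

That rare regions govern the edge of a random spectrum is Lifshitz's idea [13]. It has been made rigorous for independent obstacles and potentials [14–16], and I borrow from that work the use of coarse graining and the Faber–Krahn inequality. Our potential $\psi_i^2$, however, is a nonlocal and nonmonotone function of the disorder. As in the random displacement model [17], the best configuration must first be identified and departures from it penalized. Equation (8) does both.

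*Proof.* I shall show that, uniformly for $\kappa$ in any compact interval $J\subset(0,\infty)$,

$$
\mu=z^2+[1+o(1)]\,\kappa\Lambda_dR^{-2}\qquad\text{in probability.} \tag{14}
$$

Fix a small $\varepsilon>0$. All constants below are uniform on $J$.

*Upper bound.* A lattice ball of volume $(1-\varepsilon)R^d$ carries a prescribed alternating pattern with probability $N^{-1+\varepsilon+o(1)}$. There are $N^{1-o(1)}$ disjoint such balls. With probability tending to one, at least one of them alternates.

At its interior sites, $e_i=\psi_i-\sigma_iz$ satisfies

$$
(a+2d\kappa)|e_i|\le\kappa\sum_{j\sim i}|e_j|,
$$

by Eqs. (2) and (4) and $g'\ge a$. Iterating shows that $e_i$ decays exponentially with distance from the boundary. So $\psi_i^2=z^2+o(R^{-2})$ on the concentric ball of volume $(1-2\varepsilon)R^d$. Take as trial vector a smooth compactly supported approximation to the Dirichlet ground state of the smaller ball. It gives $\mu\le z^2+[1+O(\varepsilon)]\kappa\Lambda_dR^{-2}$.

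*Energy estimates.* Since $|\psi_i^2-z^2|$ is at most a constant times $|\delta_i|$, Eq. (8) and the definition of $E$ imply

$$
E(\phi)\ge c_1\Big[\sum_{\text{edges}}(\phi_i-\phi_j)^2+\sum_i|\delta_i|\phi_i^2\Big]. \tag{15}
$$

Also, with $t=t_{ij}$,

$$
\left(\sqrt t\,\phi_i-\phi_j/\sqrt t\right)^2\ge(1-\varepsilon/2)\,t(\phi_i-\phi_j)^2-\frac{2(1-t)^2}{\varepsilon t}\phi_j^2.
$$

If $|\delta_j|\le\rho$, then $(1-t)^2\le\rho|\delta_j|/c^2$. For small enough $\rho=\rho(\varepsilon)$ the last sum in Eq. (8) absorbs the negative terms, leaving

$$
E(\phi)\ge(1-\varepsilon)\kappa\sum_{\text{edges}:\ |\delta_i|,|\delta_j|\le\rho}(\phi_i-\phi_j)^2. \tag{16}
$$

Suppose that $|\delta|\le\rho$ at $i$ and at all its neighbors. Let $k$ of those neighbors have $\psi_j\psi_i<0$. Equation (2) gives

$$
g(z)+2k\kappa z+O(\rho)=\sigma_i\operatorname{sign}(\psi_i)\,[g(z)+4d\kappa z].
$$

After decreasing $\rho$ if necessary, this forces $\operatorname{sign}\psi_i=\sigma_i$ and $k=2d$.

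*Boxes.* Fix $M\ge1$ and an even integer $\ell$, both to be chosen below. For each site $x$, let $B_x$ be the cube with corner $x$ and side $\ell\lceil MR/\ell\rceil$. Divide it into blocks of side $\ell$. Call a block *regular* if $|\delta|\le\rho$ on it and on all adjacent sites. We have just seen that $\sigma$ alternates on a regular block.

Every site of an irregular block is within $d\ell$ steps of a site with $|\delta|>\rho$. Summing differences along these paths and using Eq. (15), we obtain

$$
\sum_{i\ \text{in irregular blocks}}\phi_i^2\le c_2(\ell,\rho)E(\phi). \tag{17}
$$

Fix $s>0$. I claim that for large $N$, if the alternating blocks of a box contain at most $sR^d$ sites, then every $\phi$ supported in that box satisfies

$$
E(\phi)\ge(1-2\varepsilon)\kappa\Lambda_ds^{-2/d}R^{-2}\|\phi\|^2. \tag{18}
$$

Otherwise there are counterexamples with $R\to\infty$, $\|\phi\|=1$ and $E(\phi)=O(R^{-2})$. Move the corner of the box to the origin and set $f_R(X)=R^{d/2}\phi_{\lfloor RX\rfloor}$. These functions have support in a fixed cube. By Eq. (15) their difference quotients $\nabla_Rf_R$, with step $1/R$, are bounded in $L^2$. The Kolmogorov–Riesz compactness theorem gives a subsequence with $f_R\to f\in H^1(\mathbb R^d)$ in $L^2$, $\|f\|_2=1$, and $\nabla_Rf_R\rightharpoonup\nabla f$.

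Let $\Omega_R$ be the rescaled union of the regular blocks, so that $|\Omega_R|\le s$, and let $\Omega=\{f\ne0\}$. Equation (17) gives $\int_{\Omega_R^c}f^2\to0$. Hence $|\Omega\setminus\Omega_R|\to0$ and $|\Omega|\le s$. Since $\nabla f=0$ almost everywhere outside $\Omega$, the functions $1_{\Omega\cap\Omega_R}\nabla_Rf_R$ also converge weakly to $\nabla f$. By Eq. (16) and weak lower semicontinuity,

$$
\liminf\frac{R^2E(\phi)}{(1-\varepsilon)\kappa}\ge\int|\nabla f|^2\ge\Lambda_ds^{-2/d}.
$$

The last step is the Faber–Krahn inequality, $\int|\nabla f|^2\ge\Lambda_d|\{f\ne0\}|^{-2/d}\int f^2$ [18]. This contradiction proves Eq. (18).

*Lower bound.* Let $\chi_x$ be the translates of one smooth bump of width $MR$, supported in $B_x$ and normalized so that $\sum_x\chi_x^2=1$. Expansion gives

$$
\sum_xE(\chi_x\phi)-E(\phi)=\kappa\sum_{\text{edges}}\phi_i\phi_j\sum_x[\chi_x(i)-\chi_x(j)]^2\le\frac{c_d\,\kappa\|\phi\|^2}{M^2R^2}. \tag{19}
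$$

Choose $M$ so that $c_d/M^2\le\varepsilon$.

A box contains $n_B\le(2MR/\ell)^d$ blocks. They alternate independently, each with probability $2e^{-I\ell^d}$. A union bound over subsets of blocks gives

$$
\Pr(\text{the alternating blocks of }B_x\text{ contain more than }sR^d\text{ sites})\le4^{n_B}N^{-s}\le N^{\varepsilon-s}, \tag{20}
$$

once $\ell$ is chosen large enough. With probability tending to one, Eq. (18) therefore holds in all $N$ boxes with $s=1+2\varepsilon$. Together with Eq. (19) this gives $\mu\ge z^2+[1-O(\varepsilon)]\kappa\Lambda_dR^{-2}$. The random events used do not depend on $\kappa$, so Eq. (14) follows.

*Consequences.* Theorem 1 gives $\kappa_c\ge\kappa_*$. The function $z^2$ decreases strictly with $\kappa$. By Eq. (4), at $\kappa_*$ it has value $\theta$ and derivative $-8d\theta/(\theta+a+4d\kappa_*)$. Equation (14) now gives both Eq. (13) and instability at each fixed $\kappa>\kappa_*$.

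Finally take $\xi<1$, $s=1-\xi/2$ and $\varepsilon<\xi/8$. By Eq. (20) and Markov's inequality, with probability tending to one at most $N^{\xi/2+2\varepsilon}$ boxes exceed the bound $sR^d$. These boxes cover fewer than $N^\xi$ sites.

Let $\phi$ be the normalized critical mode, and let $m=\sum\|\chi_x\phi\|^2$ over the remaining boxes. Then $m$ bounds the weight of $\phi$ outside the covered sites. Equations (14), (18) and (19) give

$$
(1-2\varepsilon)\left[(1-m)(1+2\varepsilon)^{-2/d}+ms^{-2/d}\right]\le1+O(\varepsilon).
$$

Since $s<1$ is fixed, $m=O(\varepsilon)$, and $\varepsilon$ was arbitrary. ∎

The example of Ref. [3] has $d=3$, $p=1/2$, $\beta=1/2$, $\gamma=2$ and $\nu=0.76$. With $\Lambda_3=\pi^2(4\pi/3)^{2/3}$, Eq. (13) becomes, after rounding the constants,

$$
\kappa_c\simeq0.0278\left[1+\frac{2.70}{(\log_2N)^{2/3}}\right]. \tag{21}
$$

The effective-parameter estimate is $(1-\Xi/\nu)/(6\beta)=0.068$ at every size, more than twice the true limit. Cartwright observed an onset near 0.06 with 64 cells. Equation (21) gives 0.05 there, although an asymptotic formula carries no guarantee at so small a size.

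The limit $\kappa_*$ also holds for a continuum of cell types. Let the $\nu_i$ be independent with a common law supported in $\nu\le|\nu_i|\le\nu_1$, with both $\pm\nu$ in the support. Redefine $w$ by $g(w)=\nu_1/\beta$, and scale as in Sec. III with $K=K_*$. Then $\kappa_c\to\kappa_*$ in probability provided that

$$
(1+w)(C+1-w)>K. \tag{22}
$$

To see this, repeat the proof of Theorem 1 with $u_i=|\psi_i|$ and $r_i=1$, letting every neighbor with $|\psi_j|>1$ support a low cell. The triangle inequality gives $\sum_j\kappa_{ij}(|\psi_j|-1)\ge(1-u_i)q(u_i)$, which settles the low cells. For the high cells use $m\le K$. The concave function $(1+u)(C+1-u)$ exceeds $K$ at $u=1$ and at $u=w$, and hence between them. Thus $\kappa_c\ge\kappa_*$.

Conversely, a ball of any fixed radius whose parameters lie within $\varepsilon$ of the alternating values $\pm\nu$ occurs with probability tending to one. The decay estimate for $e_i$ acquires only an additive error $O(\varepsilon)$. A large such ball therefore gives $\mu<\theta$ at any given $\kappa>\kappa_*$.

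For the parameters of Ref. [3] and $\nu_1=2$, the scaled values satisfy $w<2$, $C>1.16$ and $K<0.2$, so Eq. (22) holds. Every such law on $0.76\le|\nu_i|\le2$ has the same limiting threshold, 0.0278.

## VI. Conclusions

The coupling needed for diversity to destabilize rest has an exact minimum, Eq. (5), valid on every network. It is attained only by checkerboards. A large random lattice approaches it because somewhere it contains an alternating patch of order $\ln N$ cells. The proportion of the two kinds enters only the finite-size correction. In particular, instability occurs even when the mixture is so unbalanced that the averaged cell is quiescent.

Theorems 1 and 3 hold for all $0<\beta<1$, $\gamma>\sqrt\beta$ and $\nu>\Xi$. Theorem 2 needs much larger $\nu$: its constant, which I have not optimized, is $\nu_0\approx68$ for the values of $\beta$ and $\gamma$ in Ref. [3]. For cells close to threshold I have not excluded large oscillations coexisting with stable rest. Nor have I determined the stability of the bifurcating orbits, or the coupling at which a large lattice synchronizes at full amplitude.

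For tissues such as the pancreatic islet, the model suggests that the arrangement of the cells matters as well as their distribution. Although no cell oscillates by itself, the first unstable mode of a large medium is concentrated on a vanishing fraction of the cells. Diversity and coupling together thus create localized sources of oscillation in a medium that was built without a pacemaker.
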